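# Bootstrap inference for quantile-based modal regression under a sharp dimension condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conditional mode estimator and the pivotal bootstrap of Zhang, Kato and Ruppert when the number $d$ of covariates grows with the sample size $n$. Their theory requires $d\ll n^{1/8}$. For the same procedure and the same model, we prove that $d\ll n^{6/13}$ suffices, up to logarithmic factors, and we extend the simultaneous confidence intervals to bands over a continuum of design points. The results hold for fixed and random designs, and the exponent $6/13$ is sharp for fixed designs. The main tool is a new Bahadur representation for linear functionals of the Koenker–Bassett estimator. It yields their asymptotic normality when $d^2\log^2n=o(n)$, whereas earlier results for general designs require $d^3\ll n$.

## 1 Introduction

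### 1.1 Overview

Modal regression describes the most likely value of a response given covariates. In a linear quantile model, the conditional mode $m(x)$ is the conditional quantile at the level where the quantile function has the smallest slope. Zhang, Kato and Ruppert (2023), henceforth ZKR, estimate $m(x)$ by smoothing the quantile regression process with a bandwidth $h$ and minimizing its derivative. They obtain simultaneous confidence intervals from a Gaussian approximation and a pivotal bootstrap.

When the dimension increases, their Theorems 4 and 5 require, apart from logarithms,
$$d^4\ll nh^2,\qquad d^3\ll nh^5,\qquad nh^7\ll d .$$
Such a bandwidth exists only if $d\ll n^{1/8}$. We show that the procedure is valid when
$$d^2\ll nh,\qquad d\ll nh^5,\qquad nh^7\ll d ,\tag{1}$$
which allows $d\ll n^{6/13}$. The last two conditions in (1) are the fixed-dimensional ones with $n$ replaced by $n/d$. The first cannot be weakened for fixed designs: we construct designs on which the intervals undercover when $d^2/(nh)$ has a positive limit.

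The improvement comes from a result on quantile regression itself. The Bahadur remainder is usually bounded in Euclidean norm, but inference at a design point involves only its projection on one direction. We prove that each such projection is of order $d^{1/4}n^{-3/4}+d/n$, up to logarithms. The bound is uniform in the quantile level and has exponential tails, so it applies to many directions at once. The design need only have a well-conditioned Gram matrix and rows of norm $O(\sqrt d)$.

### 1.2 Literature review

Linear modal regression is studied by Kemp and Santos Silva (2012) and Yao and Li (2014), and nonparametric modal regression by Chen et al. (2016). The quantile-based approach is developed by Ota, Kato and Hara (2019). Finn and Horta (2024) replace the first step of ZKR by convolution-smoothed quantile regression and obtain convergence rates in fixed dimension. We know of no improvement of the dimension condition of ZKR.

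For quantile regression with many covariates, see Welsh (1989), He and Shao (2000), Belloni et al. (2019) and Pan and Zhou (2021). The best condition in these papers for asymptotic normality of a linear functional is $d^3\ll n$, up to logarithms. ZKR use the remainder bound $dn^{-3/4}\sqrt{\log n}$ of Belloni et al. (2019). He et al. (2023) reach $d^{8/3}\ll n$ by smoothing the loss. Better conditions are known for special designs, such as local bases (Chao, Volgushev and Cheng, 2017) and panel fixed effects (Galvao, Gu and Volgushev, 2020).

Our proof draws on several known ideas.

- Leave-one-out analysis of high-dimensional M-estimators is used by El Karoui et al. (2013).
- Our dual variables are versions of the rank scores of Gutenbrunner and Jurečková (1992).
- Measuring the influence of an observation on its own fit by a covariance is the idea behind covariance penalties (Efron, 2004).
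- Bounding a gradient by a difference quotient of a convex value function is a standard device. Our concentration argument for that quotient follows the method of Chatterjee (2007).
- Our counterexample accumulates the rounding bias of order statistics, in the spirit of the lower bounds of Volgushev, Chao and Cheng (2019) for divide-and-conquer estimators.

The route from a Bahadur representation to inference on the mode is that of ZKR, with the Gaussian approximation of Chernozhukov, Chetverikov and Kato (2017).

### 1.3 Organization

Section 2 describes the estimator, Section 3 states the main results, and Section 4 treats sharpness. Section 5 concludes. All proofs are in the Appendix.

## 2 The smoothed quantile estimator of the mode

Let $X_1,\dots,X_n$ be deterministic points of a set $\mathcal X\subset\mathbb R^d$. Random designs are handled by conditioning (Remark 2). The responses $Y_i$ are independent with densities $f(\cdot\mid X_i)$. For $x\in\mathcal X$, write $F(\cdot\mid x)$ and $Q_x$ for the distribution and quantile functions of $f(\cdot\mid x)$. The model may change with $n$.

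For $x$ in a set $\mathcal X_0\subset\mathcal X$, suppose that $f(\cdot\mid x)$ has a unique maximizer $m(x)$. Then $m(x)=Q_x(\tau_x)$, where $\tau_x$ minimizes $s_x=Q_x'=1/f(Q_x\mid x)$.

With $\rho_\tau(u)=u\{\tau-\mathbf 1(u\le0)\}$, let $\hat\beta(\tau)$ be any measurable choice of minimizer of $\sum_i\rho_\tau(Y_i-X_i^T\beta)$ (Koenker and Bassett, 1978). Fix $\epsilon\in(0,1/2)$ and a kernel $K$, and put $K_h=h^{-1}K(\cdot/h)$. The estimator of ZKR is defined by
$$\hat Q_x(\tau)=\int x^T\hat\beta(t)K_h(\tau-t)\,dt,\qquad \hat s_x=\hat Q_x',\qquad \hat\tau_x=\operatorname*{arg\,min}_{\tau\in[\epsilon,1-\epsilon]}\hat s_x(\tau),\qquad \hat m(x)=\hat Q_x(\hat\tau_x).$$

## 3 Main results

### 3.1 Notation and conditions

The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. Positive constants $c,C$ depend only on the constants and the kernel in the assumptions. Put $\mathcal T=[\epsilon/2,1-\epsilon/2]$ and
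$$U_i=F(Y_i\mid X_i),\quad \zeta_i(\tau)=\tau-\mathbf 1(U_i\le\tau),\quad \Omega=\frac1n\sum_iX_iX_i^T,\quad J(\tau)=\frac1n\sum_if(Q_{X_i}(\tau)\mid X_i)X_iX_i^T .$$
The $U_i$ are independent and uniform on $(0,1)$. Fix a constant $C_0\ge1$.

**Assumption 1.**

(i) $\max_i\|X_i\|\le C_0\sqrt d$, and the eigenvalues of $\Omega$ lie in $[C_0^{-1},C_0]$.

(ii) For $x\in\mathcal X$ and $\tau\in\mathcal T$, we have $Q_x(\tau)=x^T\beta(\tau)$ and $f(Q_x(\tau)\mid x)\ge C_0^{-1}$.

(iii) For $x\in\mathcal X$, the density $f(\cdot\mid x)$ is bounded by $C_0$ and is $C_0$-Lipschitz.

**Assumption 2.**

(i) For $x\in\mathcal X$, the density $f(\cdot\mid x)$ has three continuous derivatives, bounded by $C_0$.

(ii) For $x\in\mathcal X_0$, we have $C_0^{-1}\sqrt d\le\|x\|\le C_0\sqrt d$, $-f''(m(x)\mid x)\ge C_0^{-1}$, and $\tau_x\in[\epsilon_1,1-\epsilon_1]$ for a fixed $\epsilon_1>\epsilon$.

(iii) For each $\delta>0$ there is $c_\delta>0$, independent of $n$, such that $s_x(\tau)-s_x(\tau_x)\ge c_\delta$ whenever $x\in\mathcal X_0$, $\tau\in[\epsilon,1-\epsilon]$ and $|\tau-\tau_x|\ge\delta$.

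(iv) $K\in C^3(\mathbb R)$ is symmetric, is supported in $[-1,1]$, and integrates to one.

These conditions are the fixed-design form of Assumption 3 of ZKR. We drop their restriction on $d^4/n$, and we take $K'''$ to be continuous.

### 3.2 Bahadur representation in a fixed direction

Define
$$\mathbb U(\tau)=J(\tau)^{-1}\frac1n\sum_iX_i\zeta_i(\tau),\qquad R(\tau)=\hat\beta(\tau)-\beta(\tau)-\mathbb U(\tau).$$

**Theorem 1 (Directional Bahadur representation).** *Under Assumption 1 there are $c,C>0$ with the following property. If $n\ge3$, $\Lambda\ge\log n$ and $d^2\Lambda\le cn$, then for every unit vector $a$, with probability at least $1-e^{-\Lambda}$,*
$$\sup_{\tau\in\mathcal T}|a^TR(\tau)|\le C\left\{d^{1/4}\Big(\frac\Lambda n\Big)^{3/4}+\frac{d\Lambda}n\right\}.$$

Both terms are needed, apart from logarithms. The first is the order of the remainder for a coordinate in a balanced one-way layout with $d$ cells (Kiefer, 1967). The second causes the failure described in Section 4.

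Taking $\Lambda=\log n$ and applying Lindeberg's theorem to $a^T\mathbb U(\tau)$ gives the following.

**Corollary 1.** *Under Assumption 1, if $d^2\log^2n=o(n)$, then for $\tau\in\mathcal T$ and any unit vectors $a=a_n$,*
$$\frac{\sqrt n\,a^T\{\hat\beta(\tau)-\beta(\tau)\}}{\{\tau(1-\tau)\,a^TJ(\tau)^{-1}\Omega J(\tau)^{-1}a\}^{1/2}}\xrightarrow{d}N(0,1).$$

### 3.3 Uniform asymptotic linear representation

Let $\mathcal N\subset\mathcal X_0$ be a finite $n^{-4}$-net of $\mathcal X_0$, and from now on let $\Lambda\ge\log(n|\mathcal N|)$. One can take $\Lambda\asymp\log n$ if $d$ is fixed or if $\mathcal X_0$ has polynomially many points. The same is true in series regression, where $\mathcal X_0$ is the image of a fixed-dimensional cube under a map whose Lipschitz constant is polynomial in $n$.

Our growth condition is
$$\frac{d^2\Lambda^3}{nh}\ \vee\ \frac{d\Lambda^3}{nh^5}\ \vee\ \frac{nh^7\Lambda}{d}\ \to\ 0.\tag{2}$$
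With $c_x=s_x(\tau_x)/s_x''(\tau_x)$, define
$$\mathbb Z(x)=\frac{c_x}{\sqrt{ndh}}\sum_iK'\Big(\frac{\tau_x-U_i}h\Big)x^TJ(\tau_x)^{-1}X_i .$$
For small $h$ this process is centered. Its variance is
$$\sigma_x^2=c_x^2\kappa_1\,x^TJ(\tau_x)^{-1}\Omega J(\tau_x)^{-1}x/d\in[c,C],\qquad\kappa_1=\int (K')^2 .$$

**Proposition 1.** *Under Assumptions 1 and 2 and (2),*
$$\sup_{x\in\mathcal X_0}\Big|\sqrt{nh^3/d}\,\{\hat m(x)-m(x)\}-\mathbb Z(x)\Big|=O_P(\delta_n),$$
*where*
$$\delta_n=\frac{d\Lambda}{\sqrt{nh}}+\Lambda\sqrt{\frac d{nh^5}}+\sqrt{\frac{nh^7}d}=o(\Lambda^{-1/2}).$$

### 3.4 Bootstrap inference

The pivotal bootstrap estimates $c_x$ by $\hat c_x=\hat s_x(\hat\tau_x)/\hat s_x''(\hat\tau_x)$ and $J$ by Powell's estimator
$$\hat J(\tau)=\frac1n\sum_iK_h(Y_i-X_i^T\hat\beta(\tau))X_iX_i^T .$$
It draws i.i.d. uniform variables $U_i^*$, independent of the data, and simulates
$$\hat{\mathbb Z}(x)=\frac{\hat c_x}{\sqrt{ndh}}\sum_iK'\Big(\frac{\hat\tau_x-U_i^*}h\Big)x^T\hat J(\hat\tau_x)^{-1}X_i .$$
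ZKR use the opposite sign, which affects none of the conclusions. We write $\mathbb P^*$ and $\mathbb E^*$ for probability and expectation given the data.

#### 3.4.1 Simultaneous inference on linear combinations

Let $x_1,\dots,x_L\in\mathcal X_0$, and let $D$ be an $M\times L$ matrix with rows $D_k^T$. Let $\Sigma$ be the covariance matrix of $(\mathbb Z(x_\ell))_\ell$, and $\hat\Sigma$ the conditional covariance matrix of $(\hat{\mathbb Z}(x_\ell))_\ell$. Put $\Gamma_k=(D_k^T\Sigma D_k)^{1/2}$ and $\hat\Gamma_k=(D_k^T\hat\Sigma D_k)^{1/2}$. Let $A$ and $\hat A$ have rows $D_k^T/\Gamma_k$ and $D_k^T/\hat\Gamma_k$.

**Assumption 3.** Each row of $D$ has at most $C_0$ nonzero entries, each of absolute value at most $C_0$. Also $\min_k\Gamma_k\ge C_0^{-1}$ and $\log M\le\Lambda$.

**Theorem 2 (Gaussian approximation and bootstrap validity).** *Suppose that Assumptions 1–3 and (2) hold, and let $G\sim N(0,\Sigma)$. Then*
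$$\sup_{b\in\mathbb R^M}\Big|\mathbb P\Big(A\sqrt{nh^3/d}\,(\hat m(x_\ell)-m(x_\ell))_{\ell=1}^L\le b\Big)-\mathbb P(AG\le b)\Big|\to0,$$
*and this remains true with $\hat A$ in place of the first $A$. Moreover,*
$$\sup_{b\in\mathbb R^M}\Big|\mathbb P^*\big(\hat A\,(\hat{\mathbb Z}(x_\ell))_{\ell=1}^L\le b\big)-\mathbb P(AG\le b)\Big|\xrightarrow{P}0 .$$

#### 3.4.2 Confidence bands

Let $\hat\sigma_x^2=\mathbb E^*\hat{\mathbb Z}(x)^2$, and let $\hat q_{1-\alpha}$ be the conditional $(1-\alpha)$-quantile of $\sup_{x\in\mathcal X_0}|\hat{\mathbb Z}(x)|/\hat\sigma_x$. As usual, suprema are taken to be measurable.

**Theorem 3 (Validity of confidence bands).** *Under Assumptions 1 and 2 and (2), for every $\alpha\in(0,1)$,*
$$\mathbb P\Big(|\hat m(x)-m(x)|\le\hat q_{1-\alpha}\,\hat\sigma_x\sqrt{d/(nh^3)}\ \text{ for all }x\in\mathcal X_0\Big)\to1-\alpha .$$

**Remark 1 (Admissible dimensions).** If $\Lambda\asymp\log n$ and $h=(d/n)^{1/7}/\log n$, then (2) holds for all
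$$d\le n^{6/13}/\log^3n .$$
In Theorem 2 one may reduce $\mathcal X_0$ to the points that enter $D$, so that $\Lambda\asymp\log(nM)$. When $\log M\ge c\log n$, the conditions of Theorems 4 and 5 of ZKR together imply (2).

**Remark 2 (Random designs).** Let the $X_i$ be i.i.d., with $\|X_i\|\le C\sqrt d$ and the eigenvalues of $\mathbb E X_iX_i^T$ in $[c,C]$, as in ZKR. Put $r=\sqrt{d\Lambda/n}$. Lemma 1, applied on a grid of $\tau$, gives
$$\|\Omega-\mathbb E\Omega\|+\sup_\tau\|J(\tau)-\mathbb EJ(\tau)\|=O_P(r).$$
Thus Assumption 1(i) holds with probability tending to one. The theorems therefore apply conditionally on the design, and the coverage statements also hold unconditionally.

Replacing $\Omega$ and $J$ by their expectations changes the entries of $\Sigma$ by $O_P(r)$. By Gaussian comparison (ZKR, Lemma 4), this changes $\mathbb P(AG\le b)$ by $O_P((r\Lambda^2)^{1/3})=o_P(1)$. So Theorem 2 also holds with the population covariance matrix.

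## 4 Sharpness of the dimension condition

The next result shows that the ratio $d^2/(nh)$ in (2) measures an actual bias of $\hat m$.

**Theorem 4 (Failure at the boundary).** *Let $\epsilon<e^{-1}$, let $K$ satisfy Assumption 2(iv), and fix $u_0$ with $K'(u_0)\ne0$. Suppose that*
$$\frac d{\sqrt{nh}}\to\lambda_0\in(0,\infty),\qquad\frac{d\log^4n}{nh^5}\to0,\qquad\frac{nh^7\log n}d\to0 .$$
*Then there are fixed designs, i.i.d. responses and sets $\mathcal X_0=\{x\}$ satisfying Assumptions 1 and 2 for which*
$$\frac{\sqrt{nh^3/d}\,\{\hat m(x)-m(x)\}}{\hat\sigma_x}\xrightarrow{d}N\Big(-\frac{\lambda_0K'(u_0)}{\sqrt{\kappa_1}},\,1\Big),$$
*while $\hat q_{1-\alpha}$ converges in probability to the $(1-\alpha/2)$-quantile of $N(0,1)$. The limiting coverage is thus below $1-\alpha$, and it tends to zero as $\lambda_0\to\infty$.*

For the bandwidth in Remark 1, the hypotheses hold with $d\asymp n^{6/13}(\log n)^{-7/13}$.

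In the construction, each slope coefficient is an order statistic whose rank is rounded to an integer. The rounding produces a bias that is periodic in the quantile level. We choose the group sizes so that the period is about $2h$, and smoothing then fails to remove the bias.

## 5 Summary

The pivotal bootstrap gives valid intervals and bands for the conditional mode up to dimension $n^{6/13}$, apart from logarithms, and this range cannot be enlarged over the class of fixed designs. The counterexample uses carefully chosen group sizes, so it does not decide whether i.i.d. designs permit a larger dimension. We have not treated the nonparametric bootstrap or unbounded covariates, which ZKR cover in fixed dimension.

# Appendix

## A Technical tools

Besides the Hoeffding and bounded differences inequalities, we use the following results.

**Lemma 1 (Bernstein's inequality; Tropp, 2012).** *Let $B_i$ be independent centered symmetric $k\times k$ matrices with $\|B_i\|\le b$ and $\|\sum_i\mathbb EB_i^2\|\le v$. Then $\|\sum_iB_i\|\le C(\sqrt{vy}+by)$ with probability at least $1-2ke^{-y}$.*

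**Lemma 2 (Chernozhukov, Chetverikov and Kato, 2017, Proposition 2.1 and Lemma A.1).** *Let $\xi_1,\dots,\xi_n\in\mathbb R^M$ be independent and centered, with $|\xi_{ik}|\le B$ for some $B\ge1$ and $c\le n^{-1}\sum_i\mathbb E\xi_{ik}^2\le C$ for all $k$. Let $G'$ be centered Gaussian with the covariance of $n^{-1/2}\sum_i\xi_i$. For all $b\in\mathbb R^M$ and $\delta>0$,*
$$\Big|\mathbb P\Big(n^{-1/2}\sum_i\xi_i\le b\Big)-\mathbb P(G'\le b)\Big|\le C\Big\{\frac{B^2\log^7(Mn)}n\Big\}^{1/6},$$
$$\mathbb P(G'\le b+\delta)-\mathbb P(G'\le b)\le C\delta\sqrt{\log(2M)}.$$

**Lemma 3 (ZKR, Lemma 1).** *Let $H_n$ be continuous distribution functions. Suppose that the distribution function of a statistic $T_n$ is uniformly within $o(1)$ of $H_n$, and that a conditional distribution function given the data is uniformly within $o_P(1)$ of $H_n$. If $\hat q$ is the $(1-\alpha)$-quantile of the latter, then $\mathbb P(T_n\le\hat q)\to1-\alpha$.*

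Throughout the Appendix, $r=\sqrt{d\Lambda/n}$, and $\mathcal T_n$ is an $n^{-2}$-net of $\mathcal T$ with at most $n^2$ points.

## B Proof of Theorem 1

It suffices to prove the bound for $\Lambda\ge3\log n$ with failure probability $Cn^6e^{-\Lambda}$, and then replace $\Lambda$ by $8\Lambda$. By decreasing the constant in $d^2\Lambda\le cn$, we may take $\sqrt d\,r$ and $1/n$ as small as needed.

### B.1 Perturbed problems

Let $e_i=Y_i-X_i^T\beta(\tau)$, with distribution function $F_i$, and put $f_i=F_i'(0)$. We often suppress $\tau$. Define
$$\mathcal L_\tau(b)=\sum_i\{\rho_\tau(e_i-X_i^Tb)-\rho_\tau(e_i)\}=\sum_i\int_0^{X_i^Tb}\{\mathbf 1(e_i\le z)-\tau\}\,dz .$$
The functions $Q_{X_i}$ are $C_0$-Lipschitz on $\mathcal T$. Hence, if $\max_i|X_i^Tb|\le1$,
$$|\mathcal L_\tau(b)-\mathcal L_t(b)|\le Cn|\tau-t|,\qquad\|J(\tau)^{-1}-J(t)^{-1}\|\le C|\tau-t|.\tag{3}$$
Fix a constant $\nu_0\in(0,1)$ so small that, for $|z|\le\nu_0$,
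$$F_i'(z)\ge c,\qquad\mathbb E[\zeta_i\mathbf 1(e_i>z)]=\min\{\tau,F_i(z)\}-\tau F_i(z)\ge c.\tag{4}$$

For $g\in\mathbb R^d$, let
$$\Phi_\tau(g)=\max_b\{g^Tb-\mathcal L_\tau(b)-\|b\|^2/2\}.$$
Denote the unique maximizer by $b(g)$, and put $z_i(g)=X_i^Tb(g)$. The function $\Phi$ is convex with gradient $b(g)$. The maximizer is characterized by
$$\sum_iX_i(w_i-\tau)+b(g)=g\tag{5}$$
for some $w_i\in[0,1]$ with $w_i=1$ if $e_i<z_i(g)$ and $w_i=0$ if $e_i>z_i(g)$.

For $w\in[0,1]$, let $b_i(g,w)$ be the maximizer when the $i$th summand of $\mathcal L_\tau$ is replaced by $(w-\tau)X_i^Tb$. This vector does not depend on $e_i$, and $w\mapsto X_i^Tb_i(g,w)$ is continuous and nonincreasing. Put
$$q_i^-(g)=X_i^Tb_i(g,1)\le q_i^+(g)=X_i^Tb_i(g,0).$$
Checking (5) shows that $b(g)=b_i(g,1)$ if $e_i\le q_i^-$, and $b(g)=b_i(g,0)$ if $e_i\ge q_i^+$. In the remaining case, $b(g)=b_i(g,w)$ for a $w$ with $X_i^Tb_i(g,w)=e_i$. Therefore
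$$z_i(g)=\min\{q_i^+(g),\max(e_i,q_i^-(g))\}.\tag{6}$$

**Lemma 4.** *There are a constant $C_1$ and an event $E_0$ with $\mathbb P(E_0^c)\le e^{-d\Lambda}$ on which $\hat\beta(\tau)-\beta(\tau)$, $b(g)$ and $b_i(g,w)$ have norm at most $C_1r$, for all $\tau\in\mathcal T$, $\|g\|\le2\sqrt{n\Lambda}$, $i$ and $w$.*

*Proof.* Let $\|b\|=C_1r$. By (4), $\mathbb E\mathcal L_\tau(b)\ge cn\|b\|^2$. The $i$th summand of $\mathcal L_\tau(b)$ is bounded by $|X_i^Tb|$, and $\mathcal L_\tau$ is $Cn$-Lipschitz.

Apply Hoeffding's inequality on the product of $\mathcal T_n$ and a $(C_1r/n)$-net of the sphere with at most $(3n)^d$ points. Together with (3), this gives
$$|\mathcal L_\tau(b)-\mathbb E\mathcal L_\tau(b)|\le Cnr\|b\|$$
for all such $\tau$ and $b$, with probability at least $1-e^{-d\Lambda}$. Here $C$ does not depend on $C_1$.

Since $\|g\|+\|X_i\|\le Cnr$, a large $C_1$ makes $\mathcal L_\tau(b)>(\|g\|+\|X_i\|)\|b\|$ on the sphere. Replacing the $i$th summand changes $\mathcal L_\tau(b)$ by at most $|X_i^Tb|$. Thus each of the concave objectives vanishes at the origin and is negative on the sphere, so its maximizers lie inside. ∎

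### B.2 The main estimate

Fix $\tau\in\mathcal T$, a unit vector $a$, a vector $g$ with $\|g\|\le\sqrt{n\Lambda}$, and numbers $\nu\in[r,\nu_0]$ and $u>0$. Set
$$\mu=\sqrt{n\nu\Lambda},\qquad g'=g+\mu a,\qquad v_i=a^TJ^{-1}X_i,\qquad T=\frac n\mu\{\Phi(g')-\Phi(g)\}-\sum_iv_i\zeta_i .$$
Then $\sum_iv_i^2\le Cn$ and $|v_i|\le C\sqrt d$. By convexity,
$$na^Tb(g)\le T+\sum_iv_i\zeta_i\le na^Tb(g').\tag{7}$$
Let $\mathcal I_i$ be the smallest closed interval containing the four points $q_i^\pm(g)$, $q_i^\pm(g')$, and let
$$E_1=E_0\cap\{\mathcal I_i\subset[-\nu,\nu]\text{ and }|z_i(g)|\le u\text{ for all }i\}.$$

**Lemma 5.** *For every $y\ge1$,*
$$\mathbb P\big(T>C\{\|g\|+nru+y(\mu+d\Lambda)\}\big)\le Cn\{e^{-y\Lambda}+\mathbb P(E_1^c)\}.$$

*Proof.* We have $\sum_iv_i^2\|X_i\|^2\le Cnd$. The bounded differences inequality therefore gives $\|\sum_i|v_i|\zeta_iX_i\|\le Cynr$ with probability at least $1-e^{-y\Lambda}$. Let $E$ be the intersection of this event with $E_1$.

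Write $\mathbb E_i$ for integration over $e_i$ alone. Let $\chi_i=\mathbf 1(\mathcal I_i\subset[-\nu,\nu])$, which does not depend on $e_i$. Call
$$S=\sum_i\chi_i(\varphi_i-\mathbb E_i\varphi_i)$$
*admissible* if $|\varphi_i|\le C|v_i|$ and $\mathbb E_i|\varphi_i|\le C\nu|v_i|$ whenever $\chi_i=1$. Each $\varphi_i$ may depend on all the observations. A fixed linear combination of admissible sums is admissible.

Write $V\preceq V'$ if $V\le V'+S$ on $E$ for some admissible $S$. All $\chi_i$ equal one on $E$, so $\sum_i\varphi_i$ and $\sum_i\mathbb E_i\varphi_i$ may be exchanged in such inequalities. Primes will indicate quantities evaluated at $g'$. Put
$$W=\sum_i|v_i|\,|\mathcal I_i|.$$

**Step 1 (influence of an observation on its own fit).** Let $\ell_i=q_i^+(g)-q_i^-(g)$. By (6),
$$z_i=q_i^-+\int_{q_i^-}^{q_i^+}\mathbf 1(e_i>z)\,dz .$$
Hence (4) gives $\mathbb E_i[\zeta_iz_i]\ge c\ell_i$ when $\chi_i=1$. Taking $\varphi_i=|v_i|\zeta_iz_i$, we obtain
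$$\sum_i|v_i|\ell_i\preceq C\Big(\sum_i|v_i|\zeta_iX_i\Big)^Tb(g)\le Cynr^2=Cyd\Lambda .\tag{8}$$
The same bound holds for $\sum_i|v_i|\ell_i'$.

**Step 2 (response to the perturbation).** Let $O_i$ be the open interval between $[q_i^-(g),q_i^+(g)]$ and $[q_i^-(g'),q_i^+(g')]$, empty if they meet. Let $\gamma_i$ be its length. Then $O_i$ does not depend on $e_i$, and $|\mathcal I_i|\le\ell_i+\ell_i'+\gamma_i$.

The product $(w_i'-w_i)(z_i'-z_i)$ is always nonnegative. By (6), it equals $\gamma_i$ when $e_i\in O_i$. Subtract the two equations (5) and multiply by $b(g')-b(g)$. Using the identity $na^Tb=\sum_iv_if_iX_i^Tb$, we get
$$\sum_i\gamma_i\mathbf 1(e_i\in O_i)\le\mu a^T\{b(g')-b(g)\}=\frac\mu n\sum_iv_if_i(z_i'-z_i)\le\frac{C\mu}nW.\tag{9}$$

For a constant $H$ to be chosen, let $\mathcal H=\{i:\gamma_i>H\mu|v_i|/n\}$. The indices outside $\mathcal H$ contribute at most $CH\mu$ to $\sum_i|v_i|\gamma_i$. For the others, take $\varphi_i=|v_i|\mathbf 1(i\in\mathcal H,\ e_i\in O_i)$. By (4) and (9),
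$$\sum_{i\in\mathcal H}|v_i|\gamma_i\preceq C\sum_{i\in\mathcal H}|v_i|\mathbf 1(e_i\in O_i)\le\frac{Cn}{H\mu}\sum_i\gamma_i\mathbf 1(e_i\in O_i)\le\frac CHW .$$
Choose $H$ so that $C/H\le1/2$. Combining this with (8) and absorbing $W/2$ gives
$$W\preceq C(\mu+yd\Lambda).\tag{10}$$

**Step 3 (the first-order condition).** By (5), $|\sum_iv_i(w_i'-\tau)|\le C(\|g\|+\mu)$ on $E$. Let $q_i$ be the left endpoint of $\mathcal I_i$. Then $|w_i'-\mathbf 1(e_i\le q_i)|\le\mathbf 1(e_i\in\mathcal I_i)$. Hence (7) gives, on $E$,
$$T\le C(\|g\|+\mu)+\sum_iv_if_iz_i'-\sum_iv_i\{\mathbf 1(e_i\le q_i)-\mathbf 1(e_i\le0)\}+\sum_i|v_i|\mathbf 1(e_i\in\mathcal I_i).$$
The summands of the last two sums satisfy the conditions on $\varphi_i$. Replacing them by their $\mathbb E_i$-means,
$$T\preceq C(\|g\|+\mu+W)+\sum_iv_i\{f_iz_i'-F_i(q_i)+\tau\}.$$
The points $z_i,z_i',q_i$ all lie in $\mathcal I_i$, and $F_i'$ is bounded and Lipschitz. So the expression in braces is at most $C(|\mathcal I_i|+z_i^2)$ in absolute value. On $E$,
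$$\sum_i|v_i|z_i^2\le u\Big(\sum_iv_i^2\Big)^{1/2}\Big(\sum_iz_i^2\Big)^{1/2}\le Cnru .$$
In view of (10), there is an admissible $S$ such that
$$T+W\le A_0+S\ \text{ on }E,\qquad A_0=C(\|g\|+\mu+yd\Lambda+nru).\tag{11}$$

**Step 4 (concentration).** Consider $\Phi(g)-\rho_\tau(e_i)$ as a function of $e_i$. It is a maximum of functions whose slopes lie in $[-\tau,1-\tau]$, so its slopes lie in that interval too. By the description of $b(g)$ preceding (6), the slope is $1-\tau$ to the left of $\mathcal I_i$ and $-\tau$ to the right. The same holds for $g'$.

Thus $\Phi(g')-\Phi(g)$ is $1$-Lipschitz in $e_i$ and constant on each side of $\mathcal I_i$. The oscillation of $T$ in $e_i$ is therefore at most
$$\omega_i=|v_i|+n|\mathcal I_i|/\mu .$$

Let $\lambda=c_*\Lambda/\mu=c_*\mu/(n\nu)$ for a small constant $c_*$. Since $\mu\sqrt d\le nr\le n\nu$, we have $\lambda\omega_i\le Cc_*\le1$ when $\chi_i=1$. Put
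$$t=y\Lambda/\lambda\ge1,\qquad\phi=\exp\{-\lambda(A_0+\mu+t-T)_+\}\in(0,1].$$
When $\chi_i=1$, the oscillation of $\phi$ in $e_i$ is at most $(e^{\lambda\omega_i}-1)\inf_{e_i}\phi\le2\lambda\omega_i\phi$. The $i$th summand of $S$ has $\mathbb E_i$-mean zero, so
$$\mathbb E[\phi S]\le\mathbb E\Big[\phi\,C\lambda\nu\sum_i\chi_i|v_i|\omega_i\Big]\le\mathbb E\Big[\phi\Big(\mu+\sum_i\chi_i|v_i||\mathcal I_i|\Big)\Big].$$
The last inequality holds for small $c_*$ because $\lambda\nu=c_*\mu/n$.

Both $|S|$ and $\mu+\sum_i\chi_i|v_i||\mathcal I_i|$ are bounded by $Cn$, and the latter equals $\mu+W$ on $E$. Multiply (11) by $\phi\mathbf 1_E$ and take expectations. The terms containing $W$ cancel, leaving
$$\mathbb E[\mathbf 1_E\,\phi\,(T-A_0-\mu)]\le Cn\,\mathbb P(E^c).$$
The function $\phi\,(T-A_0-\mu)$ is at least $t$ when $T\ge A_0+\mu+t$, and is always at least $-e^{-\lambda t}/\lambda$. Consequently
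$$\mathbb P(E\cap\{T\ge A_0+\mu+t\})\le e^{-y\Lambda}+Cn\,\mathbb P(E^c).$$
Since $t=y\mu/c_*$, the lemma follows. ∎

### B.3 Completion of the proof

**Lemma 6.** *There is a constant $C_2\ge1$ such that, for each $\tau\in\mathcal T$ and $\|g\|\le\sqrt{n\Lambda}$,*
$$\mathbb P\big(\max_i|q_i^\pm(g)|>C_2r\big)\le Cn^3e^{-\Lambda}.$$

*Proof.* Let $\pi(u)=\mathbb P(\max_i|z_i(g)|>u)$. On $E_0$, every $\mathcal I_i$ lies in $[-\nu_0,\nu_0]$, since $\sqrt d\,r$ is small.

Apply Lemma 5 with $\nu=\nu_0$, with $2u$ in place of $u$, and with the directions $a=\pm X_j/\|X_j\|$. Combine it with (7), Hoeffding's inequality for $\sum_iv_i\zeta_i$, and $d\Lambda\le\sqrt{n\Lambda}$. This gives
$$\max_j|z_j(g)|\le C(yr+\sqrt d\,ru)$$
outside an event of probability $Cn^2\{e^{-y\Lambda}+e^{-d\Lambda}+\pi(2u)\}$.

For $u=C_2yr$, the right side is at most $u$ if $C_2$ is large and $\sqrt d\,r$ is small. Hence $\pi_j=\pi(2^jC_2r)$ satisfies
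$$\pi_j\le Cn^2\big(e^{-2^j\Lambda}+e^{-d\Lambda}+\pi_{j+1}\big).$$
If $C_2\ge C_0C_1$, Lemma 4 gives $\pi_{d-1}\le e^{-d\Lambda}$, because $2^{d-1}\ge\sqrt d$. Iterating and using $2^j\ge j+1$, we find
$$\pi_0\le3\sum_{j\ge1}(Cn^2e^{-\Lambda})^j\le Cn^2e^{-\Lambda}.$$

The events $\{q_i^+(g)>C_2r\}$ and $\{e_i>C_2r\}$ are independent, and the second has probability at least $c$. By (6), together they imply $z_i(g)>C_2r$. Thus $\mathbb P(q_i^+(g)>C_2r)\le C\pi_0$. Likewise $\mathbb P(q_i^-(g)<-C_2r)\le C\pi_0$. A union bound finishes the proof. ∎

*Proof of Theorem 1.* At each $t\in\mathcal T_n$, apply Lemma 5 with $g=0$ and $\nu=u=C_2r$. Lemma 6, applied to $0$ and to $\mu a$, bounds $\mathbb P(E_1^c)$. With probability at least $1-Cn^6e^{-\Lambda}$,
$$\frac n\mu\{\Phi_t(\mu a)-\Phi_t(0)\}\le na^T\mathbb U(t)+C(\mu+d\Lambda)\quad\text{for all }t\in\mathcal T_n.\tag{12}$$

Let $\tau\in\mathcal T$, let $t$ be a nearest grid point, and put $\hat b=\hat\beta(\tau)-\beta(\tau)$, a minimizer of $\mathcal L_\tau$. On $E_0$, (3) gives
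$$\Phi_t(\mu a)\ge\mu a^T\hat b-\mathcal L_\tau(\hat b)-Cr^2,\qquad\Phi_t(0)\le-\mathcal L_\tau(\hat b)+Cr^2 .$$
Since $nr^2\le\mu^2$, the quantity $na^T\hat b$ exceeds the left side of (12) by at most $C\mu$.

The probability that at least $\Lambda$ of the $U_i$ lie within $n^{-2}$ of a given grid point is at most $(2/n)^\Lambda$. Outside a further event of probability $n^2e^{-\Lambda}$, we therefore have
$$\Big\|\sum_iX_i\{\zeta_i(\tau)-\zeta_i(t)\}\Big\|\le C\sqrt d\,\Lambda\qquad(t\in\mathcal T_n,\ |\tau-t|\le n^{-2}).\tag{13}$$
By (3) and (13), $n\|\mathbb U(\tau)-\mathbb U(t)\|\le C\sqrt d\,\Lambda$. Hence $a^TR(\tau)\le C(\mu+d\Lambda)/n$ for all $\tau\in\mathcal T$.

Finally, $\mu/n\le Cd^{1/4}(\Lambda/n)^{3/4}$. Repeating the argument with $-a$ completes the proof. ∎

## C Proofs for Sections 3.3 and 3.4

We use tail bounds at level $C\Lambda$ with a large $C$, which permits union bounds over $e^{O(\Lambda)}$ events. "With high probability" means with probability tending to one.

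### C.1 Uniform convergence rates

Put $\Delta=r\sqrt h+\sqrt d\,r^2$ and $\eta=\Delta/h^3+h$. In this subsection we impose Assumptions 1 and 2 and only
$$\eta\to0,\qquad d^2\Lambda/n\to0,\tag{14}$$
so that the results also apply in Appendix D. Note that (14) implies $r=o(h^{5/2})$.

With high probability, uniformly over $x\in\mathcal X_0\cup\{X_1,\dots,X_n\}$ and $t,\tau\in\mathcal T$ with $|t-\tau|\le h$,
$$|x^TR(t)|\le C(r^{3/2}+\sqrt d\,r^2),\qquad|x^T\mathbb U(t)|\le Cr,\qquad|x^T\{\mathbb U(t)-\mathbb U(\tau)\}|\le Cr\sqrt h,\tag{15}$$
$$\Big|x^T\{J(t)^{-1}-J(\tau)^{-1}\}\frac1n\sum_iX_i\zeta_i(t)\Big|\le Crh.\tag{16}$$

To see this, first take $x\in\mathcal N\cup\{X_i\}$. The first bound is Theorem 1. For grid points $t,\tau$ at distance at most $2h$, the second and fourth bounds follow from Hoeffding's inequality and (3). The third follows from Lemma 1, with variance $Cdh/n$ and summands bounded by $Cd/n$. By (3) and (13), leaving the grid costs $O(r^2)=o(rh)$. Finally, the vectors that multiply $x$ have norm $O(\sqrt d)$ on $E_0$, so leaving $\mathcal N$ has negligible cost.

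**Lemma 7.** *With high probability, the following hold uniformly over $x,x'\in\mathcal X_0$.*

(a) $|\hat\tau_x-\tau_x|\le Ch\eta$ *and* $|\hat c_x-c_x|\le C\eta$.

(b) $\hat m(x)-m(x)=-c_x\hat Q_x''(\tau_x)+O(h\eta^2+r+h^2)$.

(c) $-c_x\hat Q_x''(\tau_x)=\sqrt{d/(nh^3)}\,\mathbb Z(x)+O(h^2+r/h+\sqrt d\,r^2/h^2)$.

(d) *If $\|x-x'\|\le n^{-4}$, then $|\tau_x-\tau_{x'}|+|c_x-c_{x'}|+|\hat\tau_x-\hat\tau_{x'}|\le Cn^{-4}$.*

*Proof.* The first four derivatives of $Q_x$ are bounded on $\mathcal T$. For $0\le k\le3$,
$$\hat Q_x^{(k)}(\tau)=\int Q_x^{(k)}(\tau-hu)K(u)\,du+h^{-k}\int x^T(\mathbb U+R)(\tau-hu)K^{(k)}(u)\,du.\tag{17}$$
Use Taylor's formula, (15), and $\int K^{(k)}=0$ for $k\ge1$. On $[\epsilon,1-\epsilon]$ this gives
$$|\hat Q_x-Q_x|\le C(r+h^2),\qquad|\hat s_x-s_x|+|\hat s_x'-s_x'|\le Ch\eta,\qquad|\hat s_x''-s_x''|\le C\eta .$$

Since $s_x''(\tau_x)=-f''(m(x)\mid x)/f(m(x)\mid x)^4\ge c$, both $s_x''$ and $\hat s_x''$ are bounded below by a positive constant on a neighborhood of $\tau_x$ of fixed radius. Assumption 2(iii) gives $\sup_x|\hat\tau_x-\tau_x|=o(1)$, so $\hat s_x'(\hat\tau_x)=0$. The mean value theorem now yields (a) and
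$$\hat\tau_x-\tau_x=-\hat Q_x''(\tau_x)/s_x''(\tau_x)+O(h\eta^2).$$
Expanding $Q_x(\hat\tau_x)$ about $\tau_x$ proves (b).

For (c), take $k=2$ in (17). The first integral is $O(h^2)$. The contribution of $R$ is $O(r/h+\sqrt d\,r^2/h^2)$, because $r\le h^2$. By (16), replacing $J(\tau_x-hu)$ by $J(\tau_x)$ costs $O(r/h)$. It remains to use
$$\int\zeta_i(\tau-hu)K''(u)\,du=-K'\Big(\frac{\tau-U_i}h\Big).\tag{18}$$

For (d), the identity $\beta=\Omega^{-1}n^{-1}\sum_iX_iQ_{X_i}$ gives $\|\beta^{(k)}\|\le C$ for $1\le k\le4$. Hence $s_x$, $s_x'$ and $s_x''$ are $C$-Lipschitz in $x$. So is $\hat s_x'$, by (17), Lemma 4 and $r\le h^2$. By Assumption 2(iii) and (a), the points $\tau_{x'},\hat\tau_x,\hat\tau_{x'}$ all lie in the above neighborhood of $\tau_x$. Since $|s_x'(\tau_{x'})|+|\hat s_x'(\hat\tau_{x'})|\le Cn^{-4}$, the lower bounds on $s_x''$ and $\hat s_x''$ give (d). ∎

**Lemma 8.** *With high probability, $\sup_{\tau\in\mathcal T}\|\hat J(\tau)-J(\tau)\|\le C\eta$, and $\|\hat J(\tau)-\hat J(\tau')\|\le C\Delta/h$ whenever $|\tau-\tau'|\le n^{-2}$.*

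*Proof.* For $t\in\mathcal T_n$, put
$$\tilde J(t)=\frac1n\sum_iK_h(e_i(t))X_iX_i^T,\qquad B(t)=\frac1{nh}\sum_i\mathbf 1(|e_i(t)|\le2h)X_iX_i^T .$$
Lemma 1, with $b$ and $v$ of order $d/(nh)$, gives $\|\tilde J(t)-J(t)\|\le C(r/\sqrt h+h)$ and $\|B(t)\|\le C$ on the grid. For $|z|,|z'|\le h$,
$$|K_h(e+z)-K_h(e+z')|\le Ch^{-2}|z-z'|\,\mathbf 1(|e|\le2h).$$

If $|\tau-t|\le2n^{-2}$, then (15) shows that the residuals at $\tau$ equal $e_i(t)+O(r)$. Hence $\|\hat J(\tau)-\tilde J(t)\|\le C(r/h)\|B(t)\|\le C\eta$, which proves the first claim. Also by (15), the residuals at $\tau$ and $\tau'$ differ by $O(\Delta)$. The same kernel inequality then proves the second claim. ∎

For $\|\theta\|\le C$ and $\tau\in[\epsilon,1-\epsilon]$, define the centered sum
$$\mathbb G(\theta,\tau)=\frac1{\sqrt{nh}}\sum_iK'\Big(\frac{\tau-U_i^*}h\Big)\theta^TX_i .$$
Put $\theta_x=J(\tau_x)^{-1}x/\sqrt d$ and $\hat\theta_x=\hat J(\hat\tau_x)^{-1}x/\sqrt d$. Then $\hat{\mathbb Z}(x)=\hat c_x\mathbb G(\hat\theta_x,\hat\tau_x)$. The process $\mathbb Z^*(x)=c_x\mathbb G(\theta_x,\tau_x)$ is a copy of $\mathbb Z$ that is independent of the data.

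If $\|\theta-\theta'\|+|\tau-\tau'|/h\le\delta$, then $\mathbb G(\theta,\tau)-\mathbb G(\theta',\tau')$ has variance at most $C\delta^2$ and summands bounded by $C\delta\sqrt{d/(nh)}$. By Lemmas 7 and 8, this applies to $(\hat\theta_x,\hat\tau_x)$ and $(\theta_x,\tau_x)$ with $\delta=C\eta$. In particular, with high probability,
$$\sup_{x\in\mathcal X_0}\mathbb E^*\{\hat{\mathbb Z}(x)-\mathbb Z^*(x)\}^2\le C\eta^2.\tag{19}$$

### C.2 Proof of Proposition 1

Condition (2) implies (14), $\Delta\asymp r\sqrt h$ and $\eta\asymp rh^{-5/2}$. Multiply the errors in Lemma 7(b) and (c) by $\sqrt{nh^3/d}=\sqrt\Lambda\,h^{3/2}/r$. The result is of order
$$\eta\sqrt\Lambda+\sqrt{nh^7/d}+\sqrt{h\Lambda}+d\Lambda/\sqrt{nh}.$$
The first term is of order $\Lambda\sqrt{d/(nh^5)}$. The third is of the order of the geometric mean of the first two. The sum is therefore $O(\delta_n)$. ∎

### C.3 Proofs of Theorems 2 and 3

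**Lemma 9.** *Under Assumptions 1 and 2 and (2), with high joint probability,*
$$\sup_{x\in\mathcal X_0}|\mathbb Z^*(x)|\le C\sqrt\Lambda,\qquad\sup_{x\in\mathcal X_0}|\hat{\mathbb Z}(x)-\mathbb Z^*(x)|\le C\delta_n .$$
*Moreover, for large $n$, the bound $|\mathbb Z^*(x)-\mathbb Z^*(x')|\le Cn^{-3}$ holds surely whenever $\|x-x'\|\le n^{-4}$.*

*Proof.* The function $\mathbb G$ is $Cn$-Lipschitz on its domain. The last claim thus follows from the deterministic part of Lemma 7(d).

Conditionally on the data, Lemma 1 and $r^2\le h$ give, simultaneously for $x'\in\mathcal N$,
$$|\mathbb Z^*(x')|\le C\sqrt\Lambda,\qquad|\mathbb G(\hat\theta_{x'},\hat\tau_{x'})-\mathbb G(\theta_{x'},\tau_{x'})|\le C\eta\sqrt\Lambda,\qquad\sup_{\|\theta\|\le1}|\mathbb G(\theta,\hat\tau_{x'})|\le C\sqrt{d\Lambda}.$$
For the third bound, apply Lemma 1 to each of the $d$ coordinate vectors.

Given $x\in\mathcal X_0$, choose $x'\in\mathcal N$ within $n^{-4}$. Lemmas 7(d) and 8 give $\|\hat\theta_x-\hat\theta_{x'}\|\le Cr/\sqrt h$. Hence
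$$|\mathbb G(\hat\theta_x,\hat\tau_x)-\mathbb G(\hat\theta_{x'},\hat\tau_{x'})|\le Cn^{-3}+Cr\sqrt{d\Lambda/h}\le C\delta_n .$$
Since $|\hat c_x-c_x|\le C\eta$ and $\eta\sqrt\Lambda\le C\delta_n$, the lemma follows. ∎

*Proof of Theorem 2.* Lemma 2 applies to $A(\mathbb Z(x_\ell))_\ell$ with $B=C\sqrt{d/h}$. Multiplying the last two ratios in (2) shows that $h\Lambda^2\to0$. Therefore
$$\frac{d\Lambda^7}{nh}=\frac{d\Lambda^3}{nh^5}(h\Lambda)^4\to0,$$
and the distribution function of $A(\mathbb Z(x_\ell))_\ell$ is uniformly within $o(1)$ of that of $AG$.

By (19) and Assumption 3, $\max_k|\hat\Gamma_k-\Gamma_k|=O_P(\eta)$. Proposition 1 and Lemma 9 then show that the statistic, normalized by either $A$ or $\hat A$, is within $O_P(\delta_n)$ of $A(\mathbb Z(x_\ell))_\ell$ in the maximum norm. Likewise, $\hat A(\hat{\mathbb Z}(x_\ell))_\ell$ is within $O_P(\delta_n)$ of $A(\mathbb Z^*(x_\ell))_\ell$.

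Choose $\delta_n'$ with $\delta_n=o(\delta_n')$ and $\delta_n'\sqrt\Lambda\to0$. These errors exceed $\delta_n'$ with probability $o(1)$. By Markov's inequality, the bootstrap error does so with conditional probability $o_P(1)$. The second inequality of Lemma 2 now gives all the assertions. ∎

*Proof of Theorem 3.* By (19), $\sup_x|\hat\sigma_x-\sigma_x|=O_P(\eta)$. The last claim of Lemma 9 gives $|\sigma_x-\sigma_{x'}|\le Cn^{-3}$ when $\|x-x'\|\le n^{-4}$. Hence Proposition 1 and Lemma 9 yield
$$\sup_{x\in\mathcal X_0}\frac{\sqrt{nh^3/d}\,|\hat m(x)-m(x)|}{\hat\sigma_x}=\max_{x\in\mathcal N}\frac{|\mathbb Z(x)|}{\sigma_x}+O_P(\delta_n),$$
$$\sup_{x\in\mathcal X_0}\frac{|\hat{\mathbb Z}(x)|}{\hat\sigma_x}=\max_{x\in\mathcal N}\frac{|\mathbb Z^*(x)|}{\sigma_x}+O_P(\delta_n).$$
Apply the preceding argument to the vector $(\pm\mathbb Z(x)/\sigma_x)_{x\in\mathcal N}$. The distribution function of the first supremum and the conditional distribution function of the second are both uniformly approximated by the continuous distribution function of the same Gaussian maximum. Lemma 3 concludes the proof. ∎

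## D Proof of Theorem 4

Take $\Lambda=\log n$. The hypotheses imply $h=O(n^{-1/13})$, condition (14), and $\eta\le C\Lambda\sqrt{d/(nh^5)}$.

**Step 1 (construction).** Let the $Y_i$ be i.i.d. with the Gumbel distribution function $F(y)=\exp(-e^{-y})$, density $f$ and quantile function $Q$. The mode is $Q(\tau_0)$ with $\tau_0=e^{-1}$. Write $f_t=f(Q(t))$.

Since $\tau_0$ is irrational, its multiples over any sufficiently long run of consecutive integers come within any given distance of any point modulo one. We can therefore choose integers $S=S_n$ with
$$Sh\to1/2,\qquad S\tau_0\to u_0/2\pmod 1 .$$

Put $p=d-1$, $k=\lfloor(n/p-S)/2\rfloor$ and $N=2k+S$. Let $\mathbf e_1,\dots,\mathbf e_p$ be the standard basis of $\mathbb R^p$. Group $j$ consists of $k+S$ *positive* observations with $X_i=(1,\sqrt p\,\mathbf e_j)$ and $k$ *negative* observations with $X_i=(1,-\sqrt p\,\mathbf e_j)$. The remaining observations, fewer than $2p$, have $X_i=(1,0)$. Let $x=(1,\dots,1)$.

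Then $N\sim n/d$, $Nr^2\asymp\Lambda$, $Sr\to0$ and $\|\Omega-I\|=O(S/N)\to0$. Assumptions 1 and 2 hold with $\beta(t)=(Q(t),0)$, and $\sigma_x\to c_x\sqrt{\kappa_1}/f_{\tau_0}$, where $c_x$ does not depend on $n$.

By (19), $\hat\sigma_x-\sigma_x\to0$ in probability. The summands of $\hat{\mathbb Z}(x)$ are $O(\sqrt{d/(nh)})=o(1)$ with high probability, so Lindeberg's theorem gives the claim about $\hat q_{1-\alpha}$. The error in Lemma 7(b) is $o(\sqrt{d/(nh^3)})$. It thus remains to prove
$$\sqrt{Nh^3}\,\hat Q_x''(\tau_0)\xrightarrow{d}N\big(\lambda_0K'(u_0)/f_{\tau_0},\ \kappa_1/f_{\tau_0}^2\big).\tag{20}$$

Let $\hat b(t)$ be the fitted intercept. Theorem 1 and the argument for (15) give $\sup_t|\hat b(t)-Q(t)|\le C\sqrt{\Lambda/n}$ with high probability.

Below, $\pm$ is the sign of observation $i$. Fix an intercept $b$, and let $\vartheta$ be $\sqrt p$ times the $j$th slope coefficient. The right derivative in $\vartheta$ of the loss of group $j$ is
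$$\mathsf C(\vartheta)-k-St,\qquad\mathsf C(\vartheta)=\#\{i\text{ in group }j:\ \pm(Y_i-b)\le\vartheta\}.$$
If $St\notin\mathbb Z$, the minimizer is the order statistic $V_j(b,t)$ of rank $k+\lceil St\rceil$ among the variables $\pm(Y_i-b)$. Hence, for almost every $t$,
$$x^T\hat\beta(t)=\hat b(t)+p^{-1/2}\sum_jV_j(\hat b(t),t).\tag{21}$$
All estimates in Steps 2 and 3 are uniform over $|t-\tau_0|\le h$ and $|b-Q(t)|\le C\sqrt{\Lambda/n}$.

**Step 2 (the mean of $V_j$).** Let $\operatorname{saw}(z)=\lceil z\rceil-z-1/2$. We claim that
$$\mathbb EV_j(b,t)=\frac{\operatorname{saw}(St)+O(Sr)}{Nf_t}.\tag{22}$$

Consider a group with $k$ negative and $k+l$ positive observations, where $0\le l\le S$. Let $\mathsf C_l$ be its counting function and $\mathsf M(l,q)$ the mean of its $q$th order statistic. Then
$$\mathsf M(l,q+1)-\mathsf M(l,q)=\int\mathbb P(\mathsf C_l(\vartheta)=q)\,d\vartheta,\tag{23}$$
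$$\mathsf M(l,q+1)-\mathsf M(l+1,q+1)=\int F(b+\vartheta)\,\mathbb P(\mathsf C_l(\vartheta)=q)\,d\vartheta.\tag{24}$$

Let $|q-k|\le S$. By Hoeffding's inequality, the order statistics of ranks $q$ and $q+1$ lie in $\mathcal W=[-C_3r,C_3r]$ with probability $1-O(n^{-10})$, for a large constant $C_3$. Since $\mathbb E\max_iY_i^2\le Cn$, the Cauchy–Schwarz inequality shows that $\mathcal W^c$ contributes $O(n^{-4})$ to (23) and (24).

On $\mathcal W$, each variable $\pm(Y_i-b)$ has density $f_t+O(r)$. Let $\mathsf C_l^{-i}$ be the count that omits observation $i$. Then
$$\frac d{d\vartheta}\mathbb P(\mathsf C_l(\vartheta)>q)=\sum_i\{f_t+O(r)\}\,\mathbb P(\mathsf C_l^{-i}(\vartheta)=q).$$
These counts are sums of independent Bernoulli variables with means in $[c,1-c]$. Fourier inversion gives
$$|\mathbb P(\mathsf C_l^{-i}=q)-\mathbb P(\mathsf C_l=q)|\le C\int_{-\pi}^\pi|\xi|e^{-cN\xi^2}d\xi\le C/N .$$

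Integrate the derivative over $\mathcal W$. Its integral is $1-O(n^{-10})$, and $2k+l=N\{1+O(r)\}$. It follows that (23) equals $\{1+O(r)\}/(Nf_t)$. Since $F(b+\vartheta)=t+O(r)$ on $\mathcal W$, (24) equals $\{t+O(r)\}/(Nf_t)$.

For $l=0$, the pooled sample is symmetric in law, so $\mathsf M(0,k)=-\mathsf M(0,k+1)$. Hence $\mathsf M(0,k)=-\{1/2+O(r)\}/(Nf_t)$. Raising the rank $\lceil St\rceil$ times by (23), and then adding $S$ positive observations by (24), proves (22).

**Step 3 (fluctuations).** Let $\bar\zeta_j(t)=\sum_{i\text{ in group }j}\pm\zeta_i(t)$, and put
$$R_j(b,t)=V_j(b,t)-\frac{\bar\zeta_j(t)}{Nf_t}.$$
At $b=Q(t)$ and $\vartheta=0$, the count $\mathsf C$ equals $k+St-\bar\zeta_j(t)$ almost surely. Moving to a general $b$ and $\vartheta\in\mathcal W$ changes it by a sum of independent bounded terms, with mean $Nf_t\vartheta+O(Sr+Nr^2)$ and variance $O(Nr)$.

Lemma 1 on a grid of $\vartheta$, together with the monotonicity of $\mathsf C$, gives
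$$\sup_{\vartheta\in\mathcal W}\big|\mathsf C(\vartheta)-k-St+\bar\zeta_j(t)-Nf_t\vartheta\big|\le CNr^{3/2}$$
with probability $1-O(n^{-10})$. Evaluating at $\vartheta=V_j$ shows that $|R_j|\le Cr^{3/2}$ with probability $1-O(n^{-10})$.

The $R_j$ are independent, $1$-Lipschitz in $b$, and bounded by $C+\max_i|Y_i|$. Truncate them at $Cr^{3/2}$ and apply Hoeffding's inequality on a grid of $b$ with mesh $n^{-2}$. The Cauchy–Schwarz inequality controls the truncation error. For each $t$ we obtain
$$\mathbb E\sup_b\Big|p^{-1/2}\sum_j\{R_j(b,t)-\mathbb ER_j(b,t)\}\Big|\le Cr^{3/2}\sqrt\Lambda=o\big(\sqrt{h/N}\big),\tag{25}$$
where the last relation uses $\Lambda\sqrt{r/h}\to0$.

**Step 4 (conclusion).** With $t=\tau_0-hu$,
$$\sqrt{Nh^3}\,\hat Q_x''(\tau_0)=\sqrt{N/h}\int x^T\hat\beta(t)K''(u)\,du .$$
Insert (21). The intercept contributes $O_P(\sqrt{Nh^7}+\sqrt{\Lambda/(dh)})$. This is $o_P(1)$, because $dh\asymp\sqrt{nh^3}\ge1/h$.

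Since $\mathbb ER_j=\mathbb EV_j$, relations (22) and (25) and Fubini's theorem show that the remaining part equals
$$\frac1{\sqrt{pNh}}\sum_j\int\frac{\bar\zeta_j(t)}{f_t}K''(u)\,du+\sqrt{\frac p{Nh}}\int\frac{\operatorname{saw}(St)}{f_t}K''(u)\,du+o_P(1).$$

In the first term, replacing $f_t$ by $f_{\tau_0}$ causes a centered error of variance $O(h)$. By (18) and Lindeberg's theorem, that term converges in law to $N(0,\kappa_1/f_{\tau_0}^2)$.

In the second term, $\sqrt{p/(Nh)}\to\lambda_0$. Since $|u_0|<1$, for $|u|\le1$ with $u\ne u_0$ we have
$$\operatorname{saw}(St)\to\mathbf 1(u<u_0)-\frac{u_0-u}2-\frac12 .$$
Because $\int K''=\int uK''(u)\,du=0$, dominated convergence shows that the second term tends to $\lambda_0K'(u_0)/f_{\tau_0}$. This proves (20). ∎
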